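\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\BH}{\mathrm{BH}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}

\title{Non-vanishing Modulo $p$ of Bernoulli--Hurwitz Numbers and of
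$p$-adic Eisenstein Series of Negative Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns the value at a fixed elliptic curve of Serre's $p$-adic
Eisenstein series of a fixed negative weight $-k$, as $p$ varies. Modulo $p$,
this value is essentially the Bernoulli--Hurwitz number of index $p-1-k$ divided
by the Hasse invariant. For every elliptic curve over a number field, we prove
that there are infinitely many $k$ for which it is a unit at a set of primes of
positive upper density. More precisely, the values with $k\leq K$ span a space
of dimension $\gg\sqrt{K}/\log K$ in the ring of residues modulo almost all
ordinary primes. The same holds for the negative moments of the $p$-adic
measures attached to any elliptic function. For curves with complex
multiplication, this gives fixed characters outside the range of interpolation
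at which the $p$-adic $L$-function is nonzero for infinitely many $p$.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the Bernoulli--Hurwitz numbers of an elliptic curve
$E:y^2=4x^3-g_2x-g_3$ over a number field $F$. They are the elements $\BH_m$ of
$F$ defined by
\begin{equation}\label{defBH}
\wp(z)=\frac{1}{z^2}+\sum_{m\geq 4}\frac{\BH_m}{m}\,\frac{z^{m-2}}{(m-2)!}.
\end{equation}
Fix an even integer $k\geq 2$, and let $\pp\mid p$ run through the primes of
ordinary reduction. Up to a unit, $\BH_{p-1-k}$ is congruent modulo $\pp$ to the
value at $E$ of the $p$-adic Eisenstein series of weight $-k$. One expects
$\pp$ to divide this number very rarely. To our knowledge, however, there was no
pair $(E,k)$ for which even infinitely many primes $\pp$ were known \emph{not}
to divide it. We prove the following statements, unconditionally and for every
$E$ (Theorem \ref{BHthm}).
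\begin{enumerate}
\item There are infinitely many even $k$ such that $\pp\nmid\BH_{p-1-k}$ for a
set of ordinary primes of positive upper density. The number of such $k\leq K$
is $\gg\sqrt{K}/\log K$.
\item The ordinary primes that divide $\BH_{p-1-k}$ for all even $k$ with
$2\leq k\leq K$ have upper density $O(\log K/\sqrt{K})$.
\item Let $A_\pp$ be the Hasse invariant. Among the sequences
$(A_\pp^{-1}\BH_{p-1-k}\bmod\pp)_\pp$ with $k\leq K$, there are
$\gg\sqrt{K}/\log K$ that satisfy no nontrivial $F$-linear relation valid at all
but finitely many $\pp$.
\end{enumerate}

These are special cases of Theorem \ref{mainthm}, which applies to an arbitrary
elliptic function. For curves with complex multiplication, that theorem gives a
non-vanishing result for Hecke $L$-values (Corollary \ref{CMcor}). The method
does not single out a value of $k$. In particular, it does not decide whether
$k=2$ has the property in the first statement.

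\subsection{Motivation}

For a CM curve, the Bernoulli--Hurwitz numbers play the part that the Bernoulli
numbers play for cyclotomic fields. Their divisibility by $\pp$ enters the
elliptic versions of Kummer's criterion, due to J.~Coates and A.~Wiles \cite{CW}
and to G.~Robert \cite{Ro}. For an arbitrary curve with ordinary reduction,
N.~Katz proved that they satisfy Kummer congruences and interpolated them
$p$-adically \cite{K2,K3}.

The values of the interpolating function at positive integers are algebraic, up
to periods and Euler factors, and the algebraic parts do not depend on $p$. No
such description is available at negative integers, so there is no fixed number
whose prime factors account for the exceptional primes. The same difficulty is
familiar for the Kubota--Leopoldt zeta function. There it takes the form of the
question whether $p\nmid B_{p-k}$ for infinitely many $p$, which arises in the
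theory of finite multiple zeta values \cite{Kan,Sek}.

Two kinds of earlier results are close to ours. For a \emph{fixed} prime,
F.~Calegari \cite{Ca} and J.~Sprang \cite{Sp} proved irrationality and linear
independence theorems for Kubota--Leopoldt values. For \emph{varying} primes,
there are irrationality and transcendence theorems in the ring
$\prod_p\mathbb{F}_p/\bigoplus_p\mathbb{F}_p$; see \cite{MS} and the references
there. Those theorems concern other elements, such as the Frobenius traces of an
elliptic curve.

Our theorem has the shape of the theorem of K.~Ball and T.~Rivoal on real zeta
values \cite{BR}, and its proof owes two ideas to S.~Fischler's strengthening of
that theorem \cite{Fi}. The first is to construct the linear forms by Siegel's
lemma, with an order of vanishing about $\sqrt{K}$ times the degree. The second
is to shift the weights, so that a single auxiliary polynomial yields enough
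forms for a zero estimate. The treatment of denominators is of the kind used by
D.~and G.~Chudnovsky \cite{CC}. Collecting one factor from each of many primes
is also an old device, found for instance in \cite{Rz}.

The difference lies in what makes the linear forms useful. We do not show that
they are small at any one place. Instead, we show that they vanish modulo every
ordinary prime in a long interval. The reason is that, modulo such a prime,
negative powers of the invariant derivation can be replaced by positive ones.
The iterated integrals of an elliptic function thereby become rational functions
with explicit polar parts, and the residue theorem applies to them.

\subsection{Organization of the paper}

Section \ref{secmeasures} recalls the $p$-adic measure attached to an elliptic
function and defines the residues that we study. Section \ref{secmodp} describes
the high derivatives of an elliptic function in characteristic $p$. In Section
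\ref{secforms}, we construct the linear forms and prove that they vanish modulo
many primes. Section \ref{seczero} contains the zero estimate, which is proved
over $\CC$. The main theorem is stated and proved in Section \ref{secmain}, and
Section \ref{secapps} gives the applications.

\subsection{Notation}\label{notation}

Let $O$ be the origin of $E$, let $\omega=dx/y$, and let $D$ be the derivation
defined by $d\phi=(D\phi)\,\omega$. Put $t=-2x/y$. For a point $a$ of $E$, let
$t_a$ be the translate of $t$ that vanishes at $a$. Let $z_a=t_a+\cdots$ be the
formal primitive of $\omega$ at $a$, and write $z=z_O$.

For $j=0,2,3,4,\ldots$, let $u_j$ be the monomial $x^i$ or $x^iy$ that has a
pole of order $j$ at $O$. For $n\geq 1$, the $n$ functions $u_j$ with $j\leq n$
form a basis of $\cL_n=H^0(E,\cO(nO))$. We write $\cL_n(\ZZ)$ for their
$\ZZ$-span.

We fix a nonconstant function $f\in F(E)$ that is regular at $O$. Let $Z$ be its
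set of poles, let $e$ be the largest order of a pole, and let $F'$ be a finite
extension of $F$ over which the points of $Z$ are defined. We also fix a nonzero
$s\in F[x,y]$ that vanishes to order at least $e$ at each point of $Z$. The
order of the pole of $s$ at $O$ is denoted by $\sigma$.

The letter $p$ always denotes the residue characteristic of the prime $\pp$ of
$F$, and a bar denotes reduction. We discard finitely many primes, so that the
following hold at each remaining $\pp$ and at each prime of $F'$ above it:
\begin{itemize}
\item $p\geq 5$, and the equation of $E$ is integral and has good reduction;
\item the points of $Z\cup\{O\}$ have distinct reductions;
\item $f$ and $s$ are regular on the smooth model away from the closures of $Z$
and of $O$, respectively;
\item at the reduction of each point of $Z$, the function $\bar f$ has a pole of
order at most $e$, and $\bar s$ has a zero of order at least $e$.
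\end{itemize}
Let $\Sigma$ be the set of remaining primes at which $E$ is ordinary. The upper
density of a set $S$ of primes of $F$ is
\[
\delta(S)=\limsup_{X\to\infty}\frac1X\sum_{\pp\in S,\ N\pp\leq X}\log N\pp .
\]
It is subadditive and at most $1$. We have $\delta(\Sigma)\geq 1/2$, by
Deuring's criterion if $E$ has complex multiplication and by
\cite[Chapter IV]{Se1} otherwise. For an infinite subset $S$ of $\Sigma$, we put
\[
\cA_S=\Big(\prod_{\pp\in S}\cO_F/\pp\Big)\Big/
\Big(\bigoplus_{\pp\in S}\cO_F/\pp\Big).
\]
This is a nonzero $F$-algebra.

A finite family of algebraic numbers has \emph{size at most $H$} if there is an
integer $b$ with $1\leq b\leq\exp H$ such that, for each member $\alpha$, the
number $b\alpha$ is an algebraic integer whose conjugates all have absolute
value at most $\exp H$. Implied constants depend only on the data fixed in this
subsection. A subscript, as in $O_K(1)$, allows dependence on $K$ as well.

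\section{The $p$-adic measures attached to an elliptic function}
\label{secmeasures}

In this section, following Katz \cite{K2,K3}, we recall how the derivatives of
$f$ at the origin are interpolated $p$-adically. The proof of the main theorem
uses only \eqref{hasse} and Definition \ref{defc}.

\subsection{Negative moments}

Let $\pp\in\Sigma$. On the reduction of $E$, we have
\begin{equation}\label{hasse}
D^p=A_\pp D,
\end{equation}
where $A_\pp\in(\cO_F/\pp)^\times$ is the Hasse invariant of $(E,\omega)$
\cite[Section 12.4]{KM}.

\begin{defi}\label{defc}
For $0\leq k\leq p-2$, put
\[
c_k(\pp)=A_\pp^{-1}\,(D^{p-1-k}\bar f)(O)\in\cO_F/\pp .
\]
For fixed $k$, this is defined at all but finitely many $\pp\in\Sigma$. So it
determines an element $c_k$ of $\cA_S$ for each infinite $S\subseteq\Sigma$.
\end{defi}

Let $W$ be the ring of integers of the completed maximal unramified extension of
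$F_\pp$. Over $W$, the formal group of $E$ is isomorphic to the formal
multiplicative group. In the resulting multiplicative coordinate $q$, we have
$D=\Omega_\pp^{-1}q\frac{d}{dq}$ for some $\Omega_\pp\in W^\times$. There is a
unique $W$-valued measure $\mu$ on $\ZZ_p$ such that
$f=\int q^v\,d\mu(v)$ in $W[[q-1]]$, and its moments are
\[
\int_{\ZZ_p}v^m\,d\mu(v)=\Omega_\pp^m\,(D^mf)(O)\qquad(m\geq 0).
\]
For any integer $m$, define
\[
L_\pp(f,m)=\Omega_\pp^{-m}\int_{\ZZ_p^\times}v^m\,d\mu(v).
\]

\begin{lem}\label{moments}
For $0\leq k\leq p-2$, the reduction of $L_\pp(f,-k)$ is $c_k(\pp)$.
\end{lem}

\begin{proof}
Modulo $p$, the extension by zero of the function $v^{-k}$ on $\ZZ_p^\times$
agrees with $v^{p-1-k}$. Hence
$L_\pp(f,-k)\equiv\Omega_\pp^{p-1}(D^{p-1-k}f)(O)$. The derivation
$q\frac{d}{dq}$ equals its own $p$-th power in characteristic $p$, so
$A_\pp\equiv\Omega_\pp^{1-p}$.
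\end{proof}

\subsection{The main example}\label{example}

Take $f=4\wp(2z)-\wp(z)$. This function is even, nonconstant, and regular at
$O$. By \eqref{defBH},
\[
(D^{m-2}f)(O)=(2^m-1)\,\frac{\BH_m}{m}\qquad(m\geq 4).
\]
So $c_k=0$ for odd $k$. For even $k\geq 2$ and large $p$, the number
$\BH_{p-1-k}$ is $\pp$-integral, and
\begin{equation}\label{cb}
c_{k+2}(\pp)=\frac{1-2^{-k}}{k+1}\,b_k(\pp),\qquad\text{where}\quad
b_k(\pp)=A_\pp^{-1}\,\BH_{p-1-k}\bmod\pp .
\end{equation}

\begin{rmk}\label{serre}
The number $\BH_m/2m$ is the value at $(E,\omega)$ of the Eisenstein series
$\mathbf{G}_m=-B_m/2m+\sum_{n\geq 1}\sigma_{m-1}(n)q^n$. Serre's $p$-adic
Eisenstein series $\mathbf{G}^*_{-k}$ has the same $q$-expansion modulo $p$ as
$\mathbf{G}_{p-1-k}$ \cite{Se2}, and the Hasse invariant has $q$-expansion $1$.
By the $q$-expansion principle \cite{K1}, the reduction of
$\mathbf{G}^*_{-k}(E,\omega)$ is therefore $-b_k(\pp)/(2k+2)$ for large $p$.
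\end{rmk}

\section{Iterated derivatives in characteristic $p$}\label{secmodp}

In this section, we fix an integer $K\geq 1$, a prime $\pp\in\Sigma$ with
$p>2K+e+1$, and a prime of $F'$ above $\pp$, with residue field $\kappa$. For
$0\leq k\leq 2K$, define the rational function
\[
\phi_k=A_\pp^{-1}D^{p-1-k}\bar f .
\]
It is regular away from the reduction of $Z$. By \eqref{hasse},
\begin{equation}\label{phirec}
d\phi_0=d\bar f,\qquad d\phi_k=\phi_{k-1}\,\omega\quad(k\geq 1),\qquad
\phi_k(O)=c_k(\pp).
\end{equation}
Thus the $\phi_k$ are iterated integrals of $\bar f$, and the $c_k(\pp)$ are
their constants of integration at $O$. The poles of $\phi_k$ have order about
$p$. We now compute their polar parts, up to terms of bounded order.

Let $a\in Z$. Let $w$ be the polynomial in $t_a$ obtained by deleting the terms
of degree at least $p$ from $z_a$. Its coefficients are $\pp$-integral. Its
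reduction, which we also denote by $w$, is a local parameter at $\bar a$, and
$Dw\in 1+w^{p-1}\kappa[[w]]$.

\begin{lem}\label{polar}
There are $\beta_1,\ldots,\beta_e\in\kappa$ such that, for $0\leq k\leq 2K$,
\[
k!\,\phi_k\equiv w^{-p}\sum_{j=1}^{e}\beta_j\,k(k-1)\cdots(k-j+2)\,w^{k+1-j}
\pmod{w^{-e}\kappa[[w]]}.
\]
Here the product $k(k-1)\cdots(k-j+2)$ has $j-1$ factors.
\end{lem}

\begin{proof}
Write $\bar f\equiv\sum_{j=1}^e\alpha_jw^{-j}$ modulo $\kappa[[w]]$. Since
$D=(Dw)\frac{d}{dw}$, induction on $m$ shows that
\[
D^m\bar f-\frac{d^m\bar f}{dw^m}\in w^{p-1-e-m}\kappa[[w]].
\]
For $m=p-1-k$, the exponent on the right is $k-e\geq -e$. For the same $m$,
\[
\frac{d^m}{dw^m}\,w^{-j}=(-1)^k\,\frac{(p-2-k+j)!}{(j-1)!}\,w^{k+1-j-p}.
\]
If $j>k+1$, the coefficient is divisible by $p$, and the product in the
statement vanishes as well. If $j\leq k+1$, Wilson's theorem gives
$(p-2-k+j)!\equiv(-1)^{k-j}/(k+1-j)!$ modulo $p$. The lemma follows, with
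$\beta_j=(-1)^jA_\pp^{-1}\alpha_j/(j-1)!$.
\end{proof}

\section{Some linear forms that vanish modulo many primes}\label{secforms}

From here until the end of Section \ref{seczero}, the integer $K$ exceeds a
constant $K_0$ that depends only on the data of Section \ref{notation}, and the
integer $n$ is sufficiently large in terms of $K$. We put
\[
T=\lfloor\sqrt{K}\rfloor\,n,\qquad M=4n+\sigma .
\]

\subsection{Denominators of iterated integrals}

All formal integrals in this subsection have constant term zero.

\begin{lem}\label{denoms}
Let $a\in Z\cup\{O\}$, and fix finitely many rational differentials on $E/F'$
that are regular at $a$. Let $m\geq 1$ and $r\geq 2$. Consider all iterated
integrals of these differentials at $a$ of length at most $r$. Their
coefficients of $t_a^i$, for $i\leq m$, form a family of size $O(m\log r)$.
\end{lem}

\begin{proof}
Write each differential as $\eta=\sum_{i\geq 1}\eta(i)\,t_a^{i-1}dt_a$. By
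Eisenstein's theorem and the convergence of algebraic power series, there is an
integer $b\geq 1$ such that $b^i\eta(i)$ is always integral and all conjugates
of $\eta(i)$ are bounded by $b^i$. The coefficient of $t_a^i$ in
$\int\eta_l\cdots\int\eta_1$ is
\[
\sum_{0=i_0<i_1<\cdots<i_l=i}\ \prod_{j=1}^l\frac{\eta_j(i_j-i_{j-1})}{i_j}.
\]
Its conjugates are bounded by $(2b)^i$. Put
$\Delta=\prod_{j=1}^r\lcm(1,\ldots,\lfloor m/j\rfloor)$. The $i_j$ are distinct,
so for each prime $\ell$,
\[
\ord_\ell(i_1\cdots i_l)\leq\sum_{\nu\geq 1}\min(r,\lfloor m/\ell^\nu\rfloor)
=\ord_\ell\Delta .
\]
Hence $b^m\Delta$ is a common denominator. By Chebyshev's estimate,
$\log\Delta\leq\sum_{j\leq r}2m/j=O(m\log r)$.
\end{proof}

We can also apply Eisenstein's theorem to $x$ and $y$ at $a\in Z$, and to $t^2x$
and $t^3y$ at $O$. It shows that, for $j\leq m$, the first $m$ coefficients of
the functions $u_j$ at $a$, and of the functions $t^ju_j$ at $O$, form a family
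of size $O(m)$.

\subsection{The auxiliary polynomial}

\begin{prop}\label{siegel}
There are $P_0,\ldots,P_K\in\cL_n(\ZZ)$, not all zero, whose coordinates in the
basis $(u_j)$ are bounded by $\exp(O(n\log K))$, and such that
\begin{equation}\label{vanishing}
\sum_{k=0}^K k^i\,P_k\,z_a^k\in t_a^T\,F'[[t_a]]
\qquad\text{for all $a\in Z$ and $0\leq i<e$.}
\end{equation}
\end{prop}

\begin{proof}
The conditions \eqref{vanishing} are $e|Z|T$ homogeneous linear equations over
$F'$ in $U=(K+1)n$ unknown integers. The series $z_a^k/k!$ is an iterated
integral of $\omega$ of length $k$. By Lemma \ref{denoms} and the paragraph
after it, the coefficients of the equations have size $O(T\log K)+O_K(1)$. This
is $O(T\log K)$, because $n$ is large.

Clear denominators and expand in an integral basis of $F'$. We obtain $V=O(T)$
equations whose coefficients are integers bounded by $B=\exp(O(T\log K))$. Since
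$V/U=O(K^{-1/2})$, we have $U\geq 2V$ if $K_0$ is large enough. Siegel's lemma
gives a nonzero integral solution bounded by $(UB)^{V/(U-V)}$. The logarithm of
this bound is $O(K^{-1/2}\,T\log K)=O(n\log K)$.
\end{proof}

We fix such $P_0,\ldots,P_K$. They do not depend on any prime.

\subsection{Construction of the linear forms}

Let $X=(X_0,\ldots,X_{2K})$ be indeterminates. Define power series $G_k$ in $t$,
for $0\leq k\leq 2K$, by the analogue of \eqref{phirec} in characteristic zero:
\begin{equation}\label{Grec}
dG_0=df,\qquad dG_k=G_{k-1}\,\omega\quad(k\geq 1),\qquad G_k(O)=X_k .
\end{equation}
Explicitly,
\begin{equation}\label{Gexplicit}
G_k=I_k+\sum_{i=0}^kX_i\,\frac{z^{k-i}}{(k-i)!},
\end{equation}
where $I_k=\int\omega\cdots\int\omega\int df$ has length $k+1$. For
$0\leq h\leq K$ and for each basis element $u_j$ of $\cL_{3n}$, put
\begin{equation}\label{forms}
\Phi_h=s\sum_{k=0}^K(k+h)!\,P_k\,G_{k+h},\qquad
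\ell_{h,j}(X)=\Res_O\big(u_j\,\Phi_h\,\omega\big).
\end{equation}
Each $\ell_{h,j}$ is an $F$-linear combination of $1,X_0,\ldots,X_{2K}$.

\begin{prop}\label{congruence}
The forms $\ell_{h,j}$ have the following properties.
\begin{enumerate}
\item Their coefficients form a family of size $O(n\log K)$.
\item If $\pp\in\Sigma$ and $M<p\leq T$, then their coefficients are
$\pp$-integral, and
\[
\bar\ell_{h,j}\big(c_0(\pp),\ldots,c_{2K}(\pp)\big)=0 .
\]
\end{enumerate}
\end{prop}

\begin{proof}
The differential $u_jsP_k\,\omega$ has a pole of order at most $M$ at $O$. So
$\ell_{h,j}$ depends only on the series $G_k$ modulo $t^M$. The first statement
now follows from \eqref{Gexplicit}, Lemma \ref{denoms}, and Proposition
\ref{siegel}.

Let $\pp$ be as in the second statement. Since $n$ is large, we have $p>2K+e+1$.
Solving \eqref{Grec} modulo $t^M$ requires division only by integers less than
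$M$. Hence $G_k$ modulo $t^M$ is $\pp$-integral. By \eqref{phirec}, its
reduction becomes $\phi_k$ modulo $t^M$ when we put $X_i=c_i(\pp)$. The value to
be computed is therefore the residue at $O$ of the rational differential
\[
\bar u_j\,\bar s\,\psi_h\,\omega,\qquad\text{where}\quad
\psi_h=\sum_{k=0}^K(k+h)!\,\bar P_k\,\phi_{k+h}.
\]
By the residue theorem, it is enough to show that this differential has no other
pole. Given the choice of $s$, it is enough to show that $\psi_h$ has a pole of
order at most $e$ at $\bar a$, for each $a\in Z$.

Let $w$ be as in Section \ref{secmodp}. In characteristic zero, $w\equiv z_a$
modulo $t_a^p$, and the $P_k$ are regular at $a$. Because $p\leq T$, condition
\eqref{vanishing} shows that $\sum_kk^iP_kw^k$ is divisible by $t_a^p$ for
$0\leq i<e$. This series has integral coefficients at the chosen prime of $F'$,
so we may reduce it. Thus, for every polynomial $\rho\in\ZZ[Y]$ of degree less
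than $e$,
\[
\sum_{k=0}^K\rho(k)\,\bar P_k\,w^k\in w^p\kappa[[w]].
\]
On the other hand, Lemma \ref{polar} gives
\[
\psi_h\equiv\sum_{i=1}^e\beta_i\,w^{h+1-i-p}\sum_{k=0}^K\rho_i(k)\,\bar P_k\,w^k
\pmod{w^{-e}\kappa[[w]]},
\]
where $\rho_i(Y)=(Y+h)(Y+h-1)\cdots(Y+h-i+2)$ has degree $i-1<e$. The $i$-th
term on the right has order at least $h+1-i>-e$. This proves the second
statement.
\end{proof}

\section{A zero estimate}\label{seczero}

In this section, we show that the forms $\ell_{h,j}$ have no common zero in
characteristic zero. The argument is a Wronskian estimate of the kind used to
prove Shidlovsky's lemma (compare \cite{BB,Fi}). We give it in full, because the
bound must be uniform in the constants of integration.

\begin{prop}\label{zero}
There is no $\gamma\in F^{2K+1}$ such that $\ell_{h,j}(\gamma)=0$ for all $h$
and $j$.
\end{prop}

Suppose that such a $\gamma$ exists, and put $X=\gamma$ for the rest of this
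section. Choose an embedding $F\subset\CC$, and write $E(\CC)=\CC/\Lambda$ with
$\omega=dz$. The $G_k$ and the $\Phi_h$ become germs of meromorphic functions at
$z=0$. Put $N=n+\sigma$, so that $\Phi_h\in z^{-N}\CC[[z]]$.

\subsection{The remainders}

\begin{lem}\label{duality}
For $0\leq h\leq K$, there is $Q_h\in\cL_N\otimes\CC$ such that
$\Phi_h-Q_h\in z^{3n}\CC[[z]]$.
\end{lem}

\begin{proof}
The space $z^{-N}\CC[[z]]/z^{3n}\CC[[z]]$ has dimension $N+3n$. Pair it with
$\cL_{3n}\otimes\CC$ by $(\Phi,u)\mapsto\Res_0(u\,\Phi\,dz)$. No nonzero $u$ is
orthogonal to the whole space, so the orthogonal complement of
$\cL_{3n}\otimes\CC$ has dimension $N$. By the residue theorem, this complement
contains the image of $\cL_N\otimes\CC$, which also has dimension $N$. The two
are therefore equal. By hypothesis, $\Phi_h$ lies in the complement.
\end{proof}

Let $v$ be a new variable. Define meromorphic functions $B_0,\ldots,B_K$ on
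$\CC$ by
\[
\cR(z,v)=s(z)\sum_{k=0}^KP_k(z)\,(z-v)^k=\sum_{i=0}^KB_i(z)\,v^i .
\]
Their poles lie in $\Lambda$ and have order at most $N$. The function $\cR$ is
not identically zero, and
\begin{equation}\label{periodic}
\cR(z+\lambda,v+\lambda)=\cR(z,v)\qquad(\lambda\in\Lambda).
\end{equation}

For $0\leq i\leq 2K$, let $J[v^i]$ be the germ at $0$ with derivative $z^if'(z)$
and value $(-1)^i\,i!\,\gamma_i$ at $0$. If the $a_i$ are germs of functions of
$z$, put $J[\sum a_iv^i]=\sum a_iJ[v^i]$. The germs $J[(z-v)^k]/k!$ satisfy
\eqref{Grec}. So $J[(z-v)^k]=k!\,G_k$, and hence
\[
\Phi_h=J[\cR(z,v)\,(z-v)^h].
\]
For a polynomial $\pi\in\CC[v]$ of degree at most $K$, define
\[
\Psi_\pi=\sum_{h=0}^K(-1)^h\frac{\pi^{(h)}(z)}{h!}\,(\Phi_h-Q_h).
\]
By Lemma \ref{duality}, $\Psi_\pi$ vanishes to order at least $3n$ at $0$. By
Taylor's formula,
\begin{equation}\label{Psi}
\Psi_\pi=J[\cR(z,v)\,\pi(v)]-\sum_{h=0}^K(-1)^h\frac{\pi^{(h)}(z)}{h!}\,Q_h .
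\end{equation}
These germs can be continued along every path in $\CC$ that avoids $\Lambda$ and
the poles of $f$.

\begin{lem}\label{rank}
If $\Psi_\pi=0$, then $\deg\pi<e$.
\end{lem}

\begin{proof}
Let $a\in\CC$ be a pole of $f$, with polar part
$\sum_{j=1}^e\alpha_j(z-a)^{-j}$. Continue \eqref{Psi} around $a+\lambda$, where
$\lambda\in\Lambda$. Since $\Psi_\pi=0$, we find that
\[
\Res_{v=a+\lambda}\ \cR(z,v)\,\pi(v)\,f'(v)\,dv=0
\]
identically in $z$. Choose $z_0\notin\Lambda$ with $\cR(z_0,v)\neq 0$, and put
$\rho(v)=\cR(z_0,v)\pi(v)$. After integration by parts, the last equation says
that the polynomial
\[
\sum_{j=1}^e\frac{\alpha_j}{(j-1)!}\,\rho^{(j)}
\]
vanishes at every point $a+\lambda$. So this polynomial is zero. Let $j_0$ be
the least index with $\alpha_{j_0}\neq 0$. Comparison of degrees gives
$\rho^{(j_0)}=0$. Hence $\deg\pi\leq\deg\rho<j_0\leq e$.
\end{proof}

\subsection{The Wronskian}

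Let $\cB$ be the complex span of the $B_i$, and let $\cV_0$ be the space of all
the $\Psi_\pi$. Put $\cV=\cB+\cV_0$ and $r=\dim\cV$, so that $1\leq r\leq 2K+2$.
Let $\mathcal{W}$ be the Wronskian of a basis of $\cV$ with respect to $d/dz$.
It is not identically zero.

\begin{lem}\label{wronskian}
The Wronskian $\mathcal{W}$ is an elliptic function for $\Lambda$, and
$\ord_0\mathcal{W}\leq|Z|\,r(e+r)$.
\end{lem}

\begin{proof}
A loop in $E(\CC)\setminus(Z\cup\{O\})$ lifts to a path from a base point $z_1$
to $z_1+\lambda$, for some $\lambda\in\Lambda$. The loop acts on germs by
continuation along this path, followed by translation back to $z_1$. By
\eqref{periodic}, it sends $B_i$ to the sum of $B_i$ and a combination of the
$B_j$ with $j>i$. So it acts unipotently on $\cB$.

For $\rho\in\CC[v]$ of degree at most $2K$, the loop sends $J[\rho(v)]$ to the
sum of $J[\rho(v+\lambda)]$ and a constant. By \eqref{periodic} and \eqref{Psi},
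it therefore sends $\Psi_{\pi(v)}$ to $\Psi_{\pi(v+\lambda)}$ modulo $\cB$.
Translation is unipotent on polynomials of bounded degree. Thus the loop
preserves $\cV$ and acts on it with determinant $1$. It follows that
$\mathcal{W}$ is a single-valued holomorphic function on
$E(\CC)\setminus(Z\cup\{O\})$. It is meromorphic at $O$.

Near a pole $a$ of $f$, each branch of an element of $\cV$ has the form
$\alpha(z)+\beta(z)\log(z-a)$, where $\alpha$ and $\beta$ have poles of order at
most $e$. So $\mathcal{W}$ is meromorphic at each point of $Z$, with a pole of
order at most $r(e+r)$. The bound follows, since the divisor of $\mathcal{W}$
has degree zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{zero}]
We may assume that $K_0\geq 2e$. By Lemma \ref{rank},
$\dim\cV_0\geq K+1-e\geq(K+1)/2$. Extend a basis of $\cV_0$ to a basis of $\cV$
by adding at most $K+1$ of the functions $B_i$. Computing $\mathcal{W}$ in this
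basis, we obtain
\[
\ord_0\mathcal{W}\geq\frac{K+1}{2}\cdot 3n-(K+1)N-r^2
=\frac{K+1}{2}\,n-O_K(1).
\]
The error term does not depend on $\gamma$. For large $n$, this contradicts
Lemma \ref{wronskian}.
\end{proof}

\section{The linear independence theorem}\label{secmain}

We now combine the congruences of Section \ref{secforms} with the zero estimate.
Recall that $E$ is any elliptic curve over a number field $F$, that $f\in F(E)$
is any nonconstant function regular at $O$, and that the $c_k$ are given by
Definition \ref{defc}.

\begin{thm}\label{mainthm}
There is a constant $c>0$, depending only on $F$, $E$ and $f$, with the
following property. Let $S\subseteq\Sigma$ have positive upper density, and let
$K\geq 2$. Then, in $\cA_S$,
\[
\dim_F\big(F+Fc_0+Fc_1+\cdots+Fc_K\big)\ \geq\ c\,\delta(S)\,
\frac{\sqrt{K}}{\log K}.
\]
\end{thm}

\begin{proof}
The dimension is at least $1$, so the statement holds for bounded $K$ if $c$ is
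small. After replacing $K$ by $\lfloor K/2\rfloor$, it suffices to prove the
bound for $K>K_0$ and for the dimension $d$ of the span of
$1,c_0,\ldots,c_{2K}$.

Choose a basis $\xi_1=1,\xi_2,\ldots,\xi_d$ from among these elements. Write
\begin{equation}\label{relations}
c_k=\sum_{i=1}^d\lambda_{ki}\,\xi_i\qquad(\lambda_{ki}\in F).
\end{equation}
For all but finitely many $\pp\in S$, the $\lambda_{ki}$ are $\pp$-integral and
\eqref{relations} holds in $\cO_F/\pp$. These data do not depend on $n$, which
we take large in terms of them as well as of $K$.

Substitute $X_k=\sum_i\lambda_{ki}\xi_i$ in $\ell_{h,j}$, and regard the
constant term as a multiple of $\xi_1$. We obtain a coordinate vector in $F^d$.
Multiply all these vectors by a common denominator, and call the results
$\mathbf{v}_{h,j}\in\cO_F^d$. By Proposition \ref{congruence}, we can do this so
that the conjugates of their entries are bounded by $\exp(O(n\log K))$. By the
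same proposition,
\begin{equation}\label{orth}
\mathbf{v}_{h,j}\cdot\big(1,\xi_2(\pp),\ldots,\xi_d(\pp)\big)=0
\quad\text{in }\cO_F/\pp
\end{equation}
for every $\pp\in S$ with $M<p\leq T$.

We claim that $\mathbf{e}=(1,0,\ldots,0)$ lies in the $F$-span of the
$\mathbf{v}_{h,j}$. If it did not, some vector $(1,\eta_2,\ldots,\eta_d)\in F^d$
would be orthogonal to all of them. Put $\eta_1=1$ and
$\gamma_k=\sum_i\lambda_{ki}\eta_i$. Then $\gamma$ would be a common zero of the
$\ell_{h,j}$, contrary to Proposition \ref{zero}.

Choose a basis $\mathbf{v}_1,\ldots,\mathbf{v}_m$ of this span from among the
$\mathbf{v}_{h,j}$, so that $m\leq d$. Let $\Delta\in\cO_F$ be a nonzero
$m\times m$ minor of the matrix that these vectors form. By Cramer's rule,
$\Delta\,\mathbf{e}$ is an $\cO_F$-linear combination of
$\mathbf{v}_1,\ldots,\mathbf{v}_m$. So \eqref{orth} shows that $\Delta$ is
divisible by every $\pp\in S$ with $M<p\leq T$. The primes of $F$ with $p\leq M$
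contribute $O(n)$ to $\sum\log N\pp$. Therefore
\[
\sum_{\pp\in S,\ N\pp\leq T}\log N\pp\ \leq\ \log|N_{F/\QQ}\Delta|+O(n)
\ =\ O(d\,n\log K).
\]

Divide by $T=\lfloor\sqrt{K}\rfloor n$, and let $n$ tend to infinity. The
successive values of $T$ differ by a constant, so the upper limit of the left
side is $\delta(S)$. We conclude that $\delta(S)=O(d\log K/\sqrt{K})$, with an
implied constant independent of $S$ and $K$.
\end{proof}

\begin{cor}\label{nonvanishing}
The following hold for all large $K$.
\begin{enumerate}
\item The primes $\pp\in\Sigma$ for which none of
$L_\pp(f,-1),\ldots,L_\pp(f,-K)$ is a unit have upper density
$O(\log K/\sqrt{K})$.
\item There are $\gg\sqrt{K}/\log K$ integers $k$ with $1\leq k\leq K$ such that
$L_\pp(f,-k)$ is a unit for a set of $\pp\in\Sigma$ of upper density at least
$1/(4K)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{moments}, for large $p$ the value $L_\pp(f,-k)$ is a unit exactly
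when $c_k(\pp)\neq 0$. If the set in the first statement has positive upper
density, we apply Theorem \ref{mainthm} to it. The dimension is then at most
$2$, which gives the bound.

For the second statement, let $I$ be the set of $k$ with $1\leq k\leq K$ that do
not have the stated property. Let $S$ be the set of $\pp\in\Sigma$ such that
$c_k(\pp)=0$ for all $k\in I$. By subadditivity,
$\delta(S)\geq\frac12-\frac{|I|}{4K}\geq\frac14$. For this $S$, the dimension in
Theorem \ref{mainthm} is at most $2+K-|I|$. Hence $K-|I|\gg\sqrt{K}/\log K$.
\end{proof}

\section{Bernoulli--Hurwitz numbers and CM elliptic curves}\label{secapps}

In this section, we apply Theorem \ref{mainthm} to two choices of $f$.

\subsection{Bernoulli--Hurwitz numbers}

\begin{thm}\label{BHthm}
Let $E$ be an elliptic curve over a number field $F$. Let $K$ be large, and let
$k$ range over the even integers with $2\leq k\leq K$.
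\begin{enumerate}
\item For $\gg\sqrt{K}/\log K$ values of $k$, the ordinary primes $\pp$ with
$\pp\nmid\BH_{p-1-k}$ have upper density at least $1/(4K)$.
\item The ordinary primes $\pp$ that divide $\BH_{p-1-k}$ for every $k$ have
upper density $O(\log K/\sqrt{K})$.
\item If $S\subseteq\Sigma$ has positive upper density, then the elements
$b_k=(A_\pp^{-1}\BH_{p-1-k})_\pp$ span an $F$-subspace of $\cA_S$ of dimension
at least $c\,\delta(S)\sqrt{K}/\log K-3$.
\end{enumerate}
\end{thm}

\begin{proof}
Take $f$ as in Section \ref{example}. By \eqref{cb}, the span of
$1,c_0,\ldots,c_K$ is contained in the span of $1$, $c_0$, $c_2$ and the $b_k$.
So the third statement follows from Theorem \ref{mainthm}. The second follows
from the third. The first follows from \eqref{cb} and the second part of
Corollary \ref{nonvanishing}, because $c_k=0$ for odd $k$.
\end{proof}

By Remark \ref{serre}, we may replace the condition $\pp\nmid\BH_{p-1-k}$ by the
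condition that $\mathbf{G}^*_{-k}(E,\omega)$ be a $\pp$-adic unit.

\begin{rmk}
For the curve $y^2=4x^3-4x$, we have $\BH_m=2^mH_m$, where
$H_4=\frac1{10}$, $H_8=\frac3{10},\ldots$ are the classical Hurwitz numbers. So
there are infinitely many $k$, necessarily divisible by $4$, such that
$p\nmid H_{p-1-k}$ for a set of primes $p\equiv 1\pmod 4$ of positive upper
density.
\end{rmk}

\subsection{Hecke $L$-values}

Now let $F$ be an imaginary quadratic field of class number one, and suppose
that $E/F$ has complex multiplication by $\cO_F$. Write its period lattice as
$\Omega\,\cO_F$. Let $\psi$ be its Hecke character, and let $\mathfrak{f}=(g)$
be the conductor of $\psi$. For $m\geq 1$, put
\[
L^*(m)=\Omega^{-m}L_{\mathfrak{f}}(\bar\psi^m,m),
\]
where the subscript means that the Euler factors at $\mathfrak{f}$ are omitted.

Fix a proper ideal $\mathfrak{a}$ of $\cO_F$ prime to $6\mathfrak{f}$. We use
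the following fact from the theory of elliptic units \cite[Section 7]{Ru}. There
is a nonconstant function $\Theta\in F(E)$, with neither a zero nor a pole at
$O$, such that
\begin{equation}\label{units}
(D^m\log\Theta)(O)=\pm 12\,(m-1)!\;g^m\,
\big(N\mathfrak{a}-\psi(\mathfrak{a})^m\big)\,L^*(m)\qquad(m\geq 1).
\end{equation}

\begin{cor}\label{CMcor}
For large $K$, there are $\gg\sqrt{K}/\log K$ integers $k$ with $1\leq k\leq K$
such that $L^*(p-k)$ is a $\pp$-adic unit for a set of split primes $\pp$ of
positive upper density. The split primes for which none of
$L^*(p-1),\ldots,L^*(p-K)$ is a unit have upper density $O(\log K/\sqrt{K})$.
\end{cor}

\begin{proof}
Up to a finite set, $\Sigma$ is the set of split primes. Take $f=D\log\Theta$,
and put $m=p-k$ in \eqref{units}. The left side reduces to $A_\pp\,c_k(\pp)$.
The factor $N\mathfrak{a}-\psi(\mathfrak{a})^{p-k}$ is congruent modulo $\pp$ to
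$N\mathfrak{a}-\psi(\mathfrak{a})^{1-k}$. This number does not depend on $\pp$,
and it is nonzero because $|\psi(\mathfrak{a})^{1-k}|\leq 1<N\mathfrak{a}$. So,
for fixed $k$ and large $p$, the value $L^*(p-k)$ is a unit exactly when
$c_k(\pp)\neq 0$. Now apply Lemma \ref{moments} and Corollary
\ref{nonvanishing}.
\end{proof}

\begin{rmk}
For $f=D\log\Theta$, the measure of Section \ref{secmeasures} is the one from
which the one-variable $\pp$-adic $L$-function of $F$ is built
\cite[Chapter II]{dS}. Up to periods and elementary factors, $L_\pp(f,-k)$ is
the value of that function at $\psi^{1-k}$, which lies outside the range of
interpolation. For infinitely many $k$, Corollary \ref{nonvanishing} shows that
this value is nonzero at a set of primes of positive upper density.
\end{rmk}

\end{document}
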